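# Exact Noise Limits for Localized Output Feedback Control of Spatiotemporal Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal noise amplification of a coupled map lattice grows exponentially with the spacing of its actuators and sensors. We find the exponent exactly, for every coupling and every offset between the two arrays. Sensors placed at the actuators halve the controllable length relative to state feedback. Sensors placed midway between the actuators always do better, are optimal among arrays of paired sites, and at weak coupling recover the whole factor of two. This recovery persists in the nonlinear lattice, for expanding periodic or chaotic targets.

## 1 Introduction

An extended chaotic system, such as a fluid layer or a chemical reactor, can usually be measured and forced at only a few points. Noise then limits how far apart these points can be, and one would like to know the limit and the arrangement that attains it.

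We study this question for the coupled map lattice (CML) of Kaneko [1],

$$z_i^{t+1}=(1-2\epsilon)f(z_i^t)+\epsilon\,[f(z_{i-1}^t)+f(z_{i+1}^t)].\tag{1}$$

Grigoriev, Cross and Schuster [2] stabilized its uniform state with pairs of adjacent actuators and full knowledge of the state. They estimated the largest spacing $n_2$ compatible with noise of strength $\sigma$. Grigoriev, Lall and Dullerud [3] measured the state only at the actuators and used $H_\infty$ control. They argued heuristically that the largest spacing becomes

$$n_\infty=\frac{n_2}{2},\qquad n_2=\frac{2\log(1/\sigma)}{\lambda_{\max}+\log(1/\epsilon)}\quad(\epsilon<1/2),\tag{2}$$

where $\lambda_{\max}$ is the largest Lyapunov exponent.

Egolf and Socolar [4] traced the failure of linear control to nonlinear terms driven by amplified noise. Grigoriev and Handel [5] estimated the exponential growth of this amplification for particular state feedback laws. Exponential lower bounds on control effort are known for general linear systems [6,7]. The closest exact result is that of Athmouni, Brahmia and Hachani [8], who express the growth rate of the open-loop steering energy of a chain through a Green function at a reflected band edge. Sensor placement in extended systems has been optimized numerically, for instance in [9]. To our knowledge, the exact rate for output feedback on the CML and its dependence on sensor position have not been found.

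Below we determine this rate over all causal controllers and attain it with an explicit local one. We prove the factor $1/2$ in (2) for the arrangement of [3], correct the rate, and show that the same number of sensors, better placed, controls a longer lattice.

## 2 The system

Take a ring of $L\ge1$ cells, each of even length $n=2N$. Let $x^t=z^t-\hat z^t$ be the deviation from a target orbit, with $x^0=0$. At each step noise $w^t$ is added at every site, and inputs $u^t$ at the actuator sites. The output $y^t=Cx^t$ lists the deviations at the sensor sites. A *controller* is any rule that computes $u^t$ from $y^0,\dots,y^t$. It may be nonlinear, time dependent or nonlocal.

In the *standard array* the actuators occupy $\{0,1\}+n\mathbb Z$ and the sensors $\{d,d+1\}+n\mathbb Z$, with $0\le d\le N$. The array of [3] is *collocated*, $d=0$. We call the case $d=N$ *interlaced*.

Until Section 6 the target is the uniform state $z^*$, with $\mu=f'(z^*)$, and we linearize:

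$$x^{t+1}=Ax^t+w^t+Bu^t,\qquad A=\alpha I+\beta(D+D^{-1}).\tag{3}$$

Here $D$ is the cyclic shift. After sign changes at odd sites or odd times, $\alpha=|\mu(1-2\epsilon)|$ and $\beta=|\mu|\epsilon>0$. The eigenvalues $\lambda(k)=\alpha+2\beta\cos k$, $k\in(2\pi/Ln)\mathbb Z$, lie in $J=[\alpha-2\beta,b]$, where $b=\alpha+2\beta=e^{\lambda_{\max}}$. We assume $b>1$.

The *noise amplification factor* $\gamma$ is the infimum, over controllers, of the constants in $\|x\|_r+\|u\|_r\le\gamma\|w\|_r$. The $\ell^r$ norms run over sites and times, and everything below holds for each $1\le r\le\infty$. The case $r=2$ is the $H_\infty$ criterion.

Write a complex $\lambda$ as $\alpha+\beta(\zeta+\zeta^{-1})$ with $|\zeta|\ge1$. For real $s$ put $s^*=s$ if $|s|\le1$, and $s^*=1/s$ otherwise. With $s=\lambda(k)$, define

$$G(\lambda)=\log|\zeta|=\frac1\pi\int_0^\pi\log\frac{|\lambda-s|}{\beta}\,dk,\qquad
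H(\lambda)=\frac1\pi\int_0^\pi\log\frac{\max(1,|s|)\,|\lambda-s^*|}{\beta}\,dk .$$

The level curve $E_g=\{G=g\}$ is an ellipse with right vertex $\lambda_g=\alpha+2\beta\cosh g$. The exponent we seek is

$$\boxed{\ \kappa(\theta)=\min_{g\ge0}\,[H(\lambda_g)-\theta g],\qquad 0\le\theta<1.\ }\tag{4}$$

**Theorem 1.** *The following hold as $n\to\infty$, uniformly in $L$.*

*(a) For the standard array with $d/n\to\theta$, $\log\gamma=n\kappa(\theta)+o(n)$. A linear controller that couples only adjacent cells attains this rate.*

*(b) If the whole state is measured instead, $\log\gamma=\tfrac12n\kappa(0)+o(n)$.*

*(c) Place $2L$ pairs of adjacent sites anywhere on the ring, each being a pair of actuators or a pair of sensors. Then $\log\gamma\ge n\kappa(1/2)-o(n)$. For $L=1$ this bound holds for any two actuators and any two sensors, adjacent or not.*

We first collect the facts that the proof needs.

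**The potentials.** Both $G$ and $H$ are continuous and subharmonic, and $H$ is harmonic for $|\lambda|>1$. The identity $|1-s\lambda|^2-|\lambda-s|^2=(s^2-1)(|\lambda|^2-1)$ shows that $H-G$ has the sign of $|\lambda|-1$. The function $U=\max(H-G,0)$ has a finite limit at infinity.

Next, $H(\lambda_g)$ increases with $g$. It equals $H(b)+O(g^2)$ for small $g$ and $g+O(1)$ for large $g$. Hence $\kappa(0)=H(b)$, the minimum in (4) is attained at positive $g$ when $\theta>0$, and $\kappa$ is continuous and strictly decreasing.

**The resolvent.** Fourier summation gives

$$R(\lambda)=(\lambda-A)^{-1}=\frac{1}{\beta(\zeta-\zeta^{-1})}\sum_{j\in\mathbb Z}\zeta^{-|j|}D^j.\tag{5}$$

The matrix $D_j=D^j+D^{-j}$ is a polynomial of degree $j$ in $A$. Say that $\xi$ has *order $p$ for $C$* if $CA^j\xi=0$ for $0\le j<p$, or equivalently $CD_j\xi=0$ for these $j$. A unit vector at distance $p$ from the sensors is an example. For such $\xi$ and bounded $\lambda$, (5) gives

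$$\|CR(\lambda)\xi\|_1\le O(1)\,\|\xi\|_1\,e^{-pG}/G^2,\qquad G\ge{\rm const}\,|{\rm Im}\,\lambda|.\tag{6}$$

For matrices we use the larger of the maximal absolute row and column sums. This norm dominates every $\ell^r$ operator norm.

**The maximum on an ellipse.** We claim that

$$H(\lambda)\le H(\lambda_g)\quad\text{for }\lambda\in E_g.\tag{7}$$

It suffices to prove this for $U$, which we do by a polarization argument. Put $\tilde U(k)=U(\lambda(k))$ for complex $k=k_1+ig$. This function is even and $2\pi$-periodic in $k_1$. We have $G(\lambda(k))=|g|$ and

$$|\lambda(k)|^2=\alpha^2+4\beta^2\sinh^2g+4\alpha\beta\cosh g\cos k_1+4\beta^2\cos^2k_1.$$

Let $k\mapsto k'$ be a horizontal translation or reflection with $|\lambda(k')|\ge|\lambda(k)|$ in a vertical strip. Where $W=\tilde U(k)-\tilde U(k')$ is positive, both points lie outside the unit disc, so $W=H(\lambda(k))-H(\lambda(k'))$ is harmonic. Also $W\to0$ as $|g|\to\infty$. Thus $W\le0$ in the strip if this holds on its sides.

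Apply this first to $k'=\pi-\bar k$ in $\pi/2\le k_1\le3\pi/2$, where $W$ vanishes on both sides. Then apply it to $k'=k-h$, $0<h\le\pi/2$, in $h/2\le k_1\le(\pi+h)/2$. Here $W=0$ on the left side by evenness, and $W\le0$ on the right side by the first comparison. Taking $k_1=h$ gives $\tilde U(h+ig)\le\tilde U(ig)$. The first comparison extends this to $h\le\pi$, proving (7).

## 3 The control scheme

We use an observer with gains given by Ackermann's formula [10]. As in the minimum energy regulator [11], the unstable poles are moved close to their mirror images.

Let $\tilde C$ read the sites $\{N,N+1\}+n\mathbb Z$, each matched with its nearest actuator. Then

$$\tilde CA^jB=0\quad(j<N-1),\qquad \tilde CA^{N-1}B=\beta^{N-1}I,\tag{8}$$

and the rows of $\tilde CA^j$, $j<N$, span the whole space. Let $\tilde B^\top$ be the matrix that plays the same role for the sensors. These auxiliary sites carry no devices.

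With $s_j=\lambda(\pi(j-\frac12)/N)$ and a fixed $\rho<1$, put

$$\psi(\lambda)=\prod_{j=1}^N\frac{\max(1,|s_j|)}{\beta}\,(\lambda-\rho s_j^*).$$

Off $[-\rho,\rho]$, $N^{-1}\log|\psi|$ converges locally uniformly to $H(\lambda/\rho)+\log\rho$. Moreover, $|\psi|$ increases with $|{\rm Im}\,\lambda|$. Given $\eta>0$, we can therefore take $\rho$ so close to 1 that, for large $N$,

$$|\psi|\le e^{N(H+\eta)}\ \text{on a prescribed bounded set},\qquad |\psi|\ge e^{N(G-\eta)}\ \text{on }|\lambda|=\sqrt\rho.\tag{9}$$

Let $c_0$ be $\beta^{N-1}$ times the leading coefficient of $\psi$. The controller, started at $\hat x^0=0$, is

$$\hat x^{t+1}=A\hat x^t+Bu^t+\Lambda(y^t-C\hat x^t),\qquad u^t=-K\hat x^t,$$

$$K=c_0^{-1}\tilde C\psi(A),\qquad \Lambda=c_0^{-1}\psi(A)\tilde B.\tag{10}$$

Since $\psi(A)$ has range $N$, only adjacent cells communicate.

**Stability.** Let $A_K=A-BK$. By (8), $\tilde CA_K^j=\tilde CA^j$ for $j<N$, and $\tilde C\psi(A_K)=0$. The spanning property gives $\psi(A_K)=0$. By transposition $\psi(A-\Lambda C)=0$. All closed-loop poles thus lie in $[-\rho,\rho]$.

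**The transfer matrix.** Let $R_K$ and $R_\Lambda$ be the resolvents of $A_K$ and $A-\Lambda C$. The transfer matrix from $w$ to $x$ is $\mathcal T=R_K(I+BKR_\Lambda)$. Substituting $R_K=R-R_KBKR$ and $R_\Lambda=R-R\Lambda CR_\Lambda$ gives

$$\mathcal T=R-(c_0^{-1}R_KB)\,\big(\tilde C\psi(A)^2R\tilde B\big)\,(c_0^{-1}CR_\Lambda).\tag{11}$$

We bound it at nonreal points of the circle $|\lambda|=\sqrt\rho$.

The matrix $\psi(\lambda)R_K$ is a polynomial of degree $N-1$ in $A_K$, so (8) gives $\tilde CR_KB=c_0I/\psi(\lambda)$. Each column of $R_KB$ satisfies the homogeneous three-term recurrence of $\lambda-A$ away from the actuators. It is therefore determined by its values at the sites read by $\tilde C$. It is supported in one cell, and its entries are $c_0/\psi$ times Chebyshev polynomials bounded by $Ne^{NG}$. By (9), the first bracket in (11) has norm at most $n^{O(1)}e^{N\eta}$. By transposition, so does the last.

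For the middle bracket, let $g_*$ be a minimizer in (4). Choose $g\in\{g_*+\eta,\,g_*+2\eta\}$ with $|G(\lambda)-g|\ge\eta/2$. Cauchy's formula reads

$$\psi(A)^2R(\lambda)=\frac1{2\pi i}\oint_{E_g}\frac{\psi(s)^2R(s)}{\lambda-s}\,ds+\mathbf 1_{\{G(\lambda)<g\}}\,\psi(\lambda)^2R(\lambda).$$

The sites of $\tilde C$ and $\tilde B$ are at least $d-1$ apart. By (6), (7) and (9), the integral contributes at most $\exp\{n[H(\lambda_g)-\theta g+\eta]+o(n)\}$. The last term obeys the same bound divided by $G(\lambda)^2$, because when it is present

$$H(\lambda)-\theta G(\lambda)\le(1-\theta)g\le H(\lambda_g)-\theta g .$$

Hence $\|\mathcal T\|\le e^{n(\kappa(\theta)+\eta')}/|{\rm Im}\,\lambda|^2$ on the circle, where $\eta'\to0$ with $\eta$.

The function $(1-\rho/\lambda^2)^2\mathcal T$ is analytic for $|\lambda|\ge\sqrt\rho$, including infinity. It is $O(e^{n(\kappa+\eta')})$ on the circle, and hence outside it. Cauchy's estimate on $|\lambda|=\rho^{1/4}$ now bounds the impulse response at time $t$ by $O(e^{n(\kappa+\eta')}\rho^{t/4})$. This bounds $x$ in every $\ell^r$ norm, and (3) then bounds $u$. The upper bound in (a) follows.

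For state feedback $u=-Kx$ we have $\mathcal T=R-(c_0^{-1}R_KB)\,\tilde C\psi(A)R$. Cauchy's formula on $E_\eta$ gives $\|\psi(A)\|=O(e^{N(H(\lambda_\eta)+\eta)})$. The same steps yield the upper bound in (b).

## 4 Limits of output feedback

**Hidden disturbances.** Noise can build up an unstable state without disturbing the sensors. This mechanism underlies the Hankel bound of Glover [12]. We need a form valid for arbitrary controllers.

Let $\xi,\chi$ lie in the span of the unstable modes, where $A$ is invertible. Put

$$Y=\sum_{t\ge0}\|CA^{-t}\xi\|_1,\qquad X=\sum_{t\ge0}\|B^\top A^{-t}\chi\|_1 .$$

If $\gamma$ is finite, then

$$|\chi\cdot\xi|\le(1+b)\,\gamma XY.\tag{12}$$

Indeed, a controller of finite gain answers zero output with zero input. Choose the noise so that $x^t=(I-C^\top C)A^{t-\tau}\xi$ for $1\le t<\tau$ and $x^\tau=\xi$, and then switch it off. Outputs and inputs vanish before time $\tau$, so $\|w\|_1\le(1+b)Y+o(1)$ as $\tau\to\infty$. Since $x$ stays bounded afterwards,

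$$\chi\cdot\xi=-\sum_{l\ge1}(B^\top A^{-l}\chi)\cdot u^{\tau+l-1},$$

and (12) follows. For state feedback, a single unit kick at site $i$ gives in the same way $|\chi_i|\le\gamma X$.

**Proposition.** *Let $\xi_0,\chi_0$ be integer vectors with $\ell^1$ norms $n^{O(1)}$, of order $p$ for $C$ and order $q$ for $B^\top$ respectively. Let $m$ be the least $j$ with $\chi_0\cdot A^j\xi_0\ne0$. If $n'=p+q$ is comparable to $n$ and $m/n'\to\theta\in(0,1)$, then*

$$\log\gamma\ge n'\kappa(\theta)-o(n).\tag{13}$$

*Proof.* Suppose instead that $\gamma\le e^{n'(\kappa-\eta)}$ along a subsequence, where $\kappa=\kappa(\theta)$ and $\eta>0$.

*Step 1: test vectors.* For $|\lambda|>1$ define, with $s=\lambda(k)$,

$$\Psi(\lambda)=\lambda\exp\frac1\pi\int_0^\pi\log\frac{\max(1,|s|)(1-s^*/\lambda)}{\beta}\,dk.$$

This function is analytic, real on the real axis, and satisfies $|\Psi|=e^H$. In this section let $\rho=1+1/n$ and $\omega(\lambda)=\lambda^{-2}(1-\rho^2/\lambda^2)^2$. Put $\phi_p=\omega\Psi^p$ for $|\lambda|>\rho$ and $\phi_p=0$ elsewhere. Take $\xi=\phi_p(A)\xi_0$ and $\chi=\phi_q(A)\chi_0$.

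Since $CR\xi_0=O(\lambda^{-p-1})$ at infinity, the residue theorem gives

$$CA^{-t}\xi=-\frac1{2\pi i}\oint_{|\lambda|=\rho}\lambda^{-t}\omega\Psi^p\,CR\,\xi_0\,d\lambda .$$

On this circle $\omega=O(G^2)$ and $H-G=o(1)$. By (6), the integral is at most $e^{o(n)}\rho^{-t}$. Thus $Y\le e^{o(n)}$, and likewise $X\le e^{o(n)}$. Applying (12) to each $A^{-l}\xi$, we find that

$$F(\lambda)=\chi\cdot R(\lambda)\xi=-\sum_{l\ge0}\lambda^l\,\chi\cdot A^{-l-1}\xi$$

is at most $\gamma e^{o(n)}$ in modulus for $|\lambda|\le1/2$.

Let $v$ be the upper semicontinuous regularization of $\limsup n'^{-1}\log|F|$ on $\mathbb C\setminus J$. We use the Brelot–Cartan theorem [13]: for subharmonic functions locally uniformly bounded above, the regularized upper limit is subharmonic or identically $-\infty$, and equals the upper limit almost everywhere. We have shown that $v\le\kappa-\eta$ near $i/4$.

*Step 2: bounds on $v$.* The function $F$ is the sum of the principal parts, in $|\lambda|>\rho$, of

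$$F_0=\omega^2\Psi^{n'}\,\chi_0\cdot R\,\xi_0=\frac{\omega^2\Psi^{n'}\zeta^{-m}}{\beta(\zeta-\zeta^{-1})}\sum_{l\ge0}a_l\zeta^{-l}.$$

Here $a_l=\chi_0\cdot D_{m+l}\xi_0$ are integers of size $n^{O(1)}$, and $a_0\ne0$. The regularized upper limit of $n'^{-1}\log|\sum a_l\zeta^{-l}|$ is nonpositive for $|\zeta|>1$ and vanishes at $\zeta=\infty$. By the maximum principle it vanishes identically. Hence, almost everywhere in $|\lambda|>1$,

$$\limsup n'^{-1}\log|F_0|=\Phi:=H-\theta G.$$

Let $g_*>0$ be the smallest minimizer in (4). Put $\lambda_*=\lambda_{g_*}$ and $\Omega=\{G<g_*,\ |\lambda|>1\}$. Then $\Phi\le\kappa$ on $\partial\Omega$. This follows from (7) on the ellipse, and from $\Phi=(1-\theta)G\le(1-\theta)g_*$ on the circle.

By (6), $|F_0|\le e^{n'\kappa+o(n)}$ on the boundary of $\Omega\cap\{|\lambda|>\rho\}$. The Cauchy integral of $F_0(s)/(\lambda-s)$ over this boundary equals $F$ outside and $F-F_0$ inside. Therefore

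$$v\le\kappa\ \text{ off }\Omega,\qquad v\le\max(\kappa,\Phi)\ \text{ in }\Omega,\qquad v\ge\Phi\ \text{ a.e. in }\Omega\cap\{\Phi>\kappa\}.\tag{14}$$

The upper bounds extend to $\partial\Omega\setminus J$ by the sub-mean-value inequality. Since $\Phi>\kappa$ just to the left of $\lambda_*$, upper semicontinuity gives $v(\lambda_*)\ge\kappa$.

*Step 3: $v<\kappa$ outside the ellipse.* Minimality and symmetry make $\lambda_*$ a critical point of $\Phi$, which is harmonic and nonconstant near it. Hence $\Phi(\lambda')<\kappa$ at some $\lambda'$ with ${\rm Re}\,\lambda'>\lambda_*$.

For $|\lambda|>1$ the function $\Phi$ is superharmonic, and it tends to $+\infty$ at infinity. By the minimum principle, a path in $\{\Phi<\kappa\}$ joins $\lambda'$ to the unit disc. By symmetry and openness we may take $\lambda'$ and the path in the open upper half-plane.

A neighborhood of this path, the upper half-disc and the exterior of $E_{g_*}$ together form a connected open subset of $\mathbb C\setminus J$. On it $v\le\kappa$ by (14), with strict inequality near $i/4$. The maximum principle makes the inequality strict throughout.

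*Step 4: contradiction.* The maximum principle between $E_{g_*}$ and $E_{g_*+1}$ now gives $v\le\kappa-c\,(G-g_*)$ there, for some $c>0$. On a circle of small radius $h$ around $\lambda_*$ we thus have $v\le\kappa-c'h$ on the quarter facing right, with $c'>0$. On the rest, $v\le\kappa+O(h^2)$ by (14). The sub-mean-value inequality gives $v(\lambda_*)<\kappa$, contradicting Step 2. ∎

**The lower bound in (a).** Suppose one site is at distance at least $p$ from the sensors, another is at distance at least $q$ from the actuators, and the two are $m$ apart. If $p+q=n+O(1)$ and $m/n\to\theta\le1/2$, then

$$\log\gamma\ge n\kappa(\theta)-o(n).\tag{15}$$

For $\theta>0$ this is (13) for unit vectors. For $\theta=0$, move the site with the larger of $p,q$ away from the other by $\lfloor\eta n\rfloor$, apply (13), and let $\eta\to0$. In the standard array the sites $N+d$ and $N$ have $p=q=N-1$ and $m=d$. This proves (a).

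**The lower bound in (b).** Take $\chi=\phi_q(A)e_N$, with $q$ the largest even integer below $N$. As in Step 1, $X\le e^{o(n)}$. The entry $\chi_N$ is the average of the nonnegative numbers $\phi_q(\lambda(k))$. The modes with $|k|\le1/n$ form a fraction at least ${\rm const}/n$ of all modes, so $\chi_N\ge e^{NH(b)-o(n)}$. This proves (b).

## 5 Arrangement of control sites in large lattices

We now prove (c), passing to subsequences where limits are needed.

**Arbitrary arrays of pairs.** The midpoints of the $2L$ pairs cut the ring into arcs of lengths $\ell_i=N+h_i$, with $\sum h_i=0$. The sum of $2h_i+h_{i-1}+h_{i+1}$ over the indices with $h_i\ge0$ is nonnegative, since each negative $h_j$ enters at most twice. Hence some arc satisfies

$$\ell_i\ge N,\qquad \ell_i+\tfrac12(\ell_{i-1}+\ell_{i+1})\ge n.$$

Each end of this arc is a pair of one type only. We can therefore extend the arc to a sensor-free interval and to an actuator-free interval, assigning each neighboring arc to one of the two. Their half-lengths satisfy $p+q\ge n$, and their centers are at most $\frac12(\ell_{i-1}+\ell_{i+1})\le p+q-N$ apart.

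Move the centers toward each other, reducing $p$ and $q$ by the distances moved, until $p+q=n$. If the centers meet first, just reduce $p$ and $q$. Their distance is now at most $N$. Rounding to sites and using (15) gives $\log\gamma\ge n\kappa(1/2)-o(n)$.

**Two arbitrary actuators and sensors.** Let $L=1$. Put the sensors at $i_s$ and $i_s+h$, and let $\nu=\gcd(h,N)$. If $\nu>1$, the mode $\sin(\pi(i-i_s)/\nu)$ vanishes at both sensors. If it is unstable, (12) with $Y=0$ forces $\gamma=\infty$. We may thus assume $\nu=O(1)$.

Write $S_j=D^j-D^{-j}$, and choose $1\le h'\le N$ with $hh'\equiv\nu\pmod N$. Then $S_\nu=S_hQ$, where

$$Q=D^{\nu-hh'}\sum_{l=0}^{h'-1}D^{(h'-1-2l)h}.$$

Since $D^N=D^{-N}$, this is a symmetric integer circulant, of norm at most $N$.

Put $\xi_1=QS_\nu D^Ne_{i_s}$. Each $D_j\xi_1$ is odd about $i_s$, so it vanishes there. Its value at $i_s+h$ is $\pm\frac12$ times the value at $i_s$ of

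$$S_hD_j\xi_1=D_jS_\nu^2D^Ne_{i_s},$$

which is zero for $j<N-2\nu$. So $\xi_1$ has order $N-O(1)$ for $C$. Construct $\chi_0$ in the same way from the actuators, with data $i_a,\nu',Q'$. For every polynomial $P$,

$$\chi_0\cdot P(A)\xi_1=\frac4n\sum_kP(\lambda(k))\,Q(k)Q'(k)\sin k\nu\,\sin k\nu'\,\cos k(i_s-i_a),$$

where $Q(k),Q'(k)$ are the eigenvalues of the circulants. These eigenvalues are nonzero when the two sines are. The cosine cannot vanish at two consecutive values of $k$. Thus at least $N/2-O(1)$ distinct eigenvalues of $A$ carry nonzero weight.

Let $M=\lfloor\eta n\rfloor$ with $\eta$ small. We seek $\xi_0=\sum_{l=1}^Mb_lD_l\xi_1$ such that $\chi_0\cdot D_j\xi_0=0$ for $0\le j<M/2$. Siegel's lemma [14] states that $M'<M$ homogeneous equations in $M$ unknowns, with integer coefficients bounded by $Z$, have a nonzero integer solution bounded by $(MZ)^{M'/(M-M')}$. We may therefore take integers $b_l=n^{O(1)}$, not all zero.

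The vector $\xi_0$ has order $N-M-O(1)$. A nonzero polynomial of degree at most $M$ cannot remove all the weights, and $A$ has only $N+1$ distinct eigenvalues. Hence $M/2\le m\le N$. Apply (13) and let $\eta\to0$. This completes the proof of Theorem 1.

## 6 Control of the nonlinear lattice

Return to (1) with the standard array. A controller *succeeds* if it keeps all $|x_i^t|\le\delta$ for every noise with $|w_i^t|\le\sigma$. Let $n_{\max}$ be the largest cell length for which one does, with $d=\lfloor\theta n\rfloor$.

**Small deviations from the uniform state.** Let $f$ be $C^2$, and let $\delta/\sigma\to\infty$ and $\delta^2/\sigma\to0$. Then

$$n_{\max}\sim\frac{\log(\delta/\sigma)}{\kappa(\theta)},\qquad\text{and}\qquad n_{\max}\sim\frac{2\log(\delta/\sigma)}{\kappa(0)}\ \text{ for state feedback.}\tag{16}$$

To see this, count the nonlinear terms as noise, following [4]. While $|x_i^t|\le\delta$ they are smaller than $\sigma/2$. By induction on $t$, the controllers of Section 3 succeed when their $\ell^\infty$ gain is below $\delta/2\sigma$.

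Conversely, a controller that succeeds for (1) succeeds for (3) with noise $\sigma/2$, since the remaining noise can cancel the nonlinear terms. Its inputs are $O(\delta)$. Apply the proof of (12) to the difference between a run with the scaled hidden noise and a run without noise. Their outputs, and hence their inputs, agree before time $\tau$. All bounds of Section 4 then hold with $O(\delta/\sigma)$ in place of $\gamma$, which gives (16).

**Finite deviations and general orbits.** At weak coupling both restrictions can be removed.

**Theorem 2.** *Let $\hat z^t$ be any orbit of (1), with $f\in C^1$ and $0<\mu_-\le|f'|\le\mu_+$ within distance $\delta$ of every $\hat z_i^t$. There are positive constants $c_1,c_2,\epsilon_0$, depending only on $\mu_\pm$, with the following properties.*

*(a) If $\epsilon\le1/2$ and $\sigma\le\delta\,c_1^{-n}\epsilon^{n-d}$, a controller of range $O(n)$ succeeds.*

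*(b) If $\mu_->1$ and $\epsilon\le\epsilon_0$, success requires $\sigma\le2\delta(c_2\epsilon)^{n-d-2}$. Even with state feedback it requires $\sigma\le2\delta(c_2\epsilon)^{N-1}$.*

*Proof.* Extend $\varphi_i^t(x)=f(\hat z_i^t+x)-f(\hat z_i^t)$ from $|x|\le\delta$ to a monotone bijection of $\mathbb R$ with slopes of modulus in $[\mu_-,\mu_+]$. Runs that stay within $\delta$ are unaffected. Let $j_a(i)$ and $j_s(i)$ be the distances to the actuators and to the sensors. The letter $c$ denotes constants depending only on $\mu_\pm$.

(a) We plan trajectories in the manner of flatness-based control [15]. For an array of pairs with period $n$, let $j(i)\le N-1$ be the distance to it, and put $\|x\|=\max_i\epsilon^{j(i)}|x_i|$. Two estimates hold for runs with equal inputs and noises differing by at most $\sigma$.

*Forward.* One time step multiplies the norm of their difference by at most $3\mu_+$ and adds at most $\sigma$.

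*Sideways.* The equation at a site with $j\le N-2$ can be solved for its outer neighbor. Thus the values on the array during $N$ consecutive times, with the forcing at these sites, determine the state at the first of those times. Let $\varepsilon_j$ be $\epsilon^j$ times the largest difference at distance $j$ over the first $N-j$ times, and put $\varepsilon_{-1}=\varepsilon_0$. Then

$$\mu_-\varepsilon_{j+1}\le(1+\mu_+)\varepsilon_j+\mu_+\varepsilon_{j-1}+\sigma .$$

The difference of the states therefore has norm at most $c^N(\varepsilon_0+\sigma)$.

Write $\|\cdot\|_s$ for the norm attached to the sensors, and $\|\cdot\|_a$ for the one attached to the pairs midway between the actuators. Since $j_a+j_s\le n-d-1$, we have $\|\cdot\|_a\le\epsilon^{d-N}\|\cdot\|_s$.

At each time $t=N,2N,\dots$, reconstruct $x^{t-N+1}$ sideways from the outputs and propagate it forward, ignoring noise. The resulting estimate satisfies $\|\tilde x^t-x^t\|_s\le c^N\sigma$. Put $\tilde x^0=0$.

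Next prescribe values on the midway pairs. For times $t,\dots,t+N-1$ use those of the free run from $\tilde x^t$, and afterwards use zero. Solve sideways for a trajectory $\bar x$, and define the inputs so that the equations also hold at the actuators. Then $\bar x^t=\tilde x^t$, $\bar x^{t+N}=0$, and $\|\bar x\|_a\le c^N\|\tilde x^t\|_a$ in between.

Apply these inputs for $N$ steps. The forward estimate gives $\|x-\bar x\|_a\le c^N\epsilon^{d-N}\sigma$ throughout. This bounds $x^{t+N}$ independently of $x^t$, and hence bounds $\|x\|_a$ by $c^N\epsilon^{d-N}\sigma$ at all times. Thus $|x_i^t|\le c^N\epsilon^{d-n}\sigma$. Each operation has range $O(n)$, proving (a).

(b) Put $c_2=\mu_++8\mu_+/(\mu_--1)$ and $\vartheta=c_2\epsilon$. Choose $\epsilon_0<1/4$ so that, for $\epsilon\le\epsilon_0$, we have $\vartheta<1$ and

$$(1-2\epsilon)\mu_--2\epsilon\mu_+/\vartheta\ge\mu_1:=(1+\mu_-)/2>1.$$

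Let $\Delta$ be the difference of two runs, measured in a weighted maximum norm whose neighboring weights have ratio at most $1/\vartheta$. If the maximum is attained at a site where the two forcings agree, the next step multiplies the norm by at least $\mu_1$.

First use the weights $\vartheta^{-j_a}$, for two runs of a successful controller whose noises agree from time $\tau$ on. A norm above $2\delta$ is attained off the actuators, so it would grow without bound. Hence

$$|\Delta_i^\tau|\le2\delta\,\vartheta^{j_a(i)}.\tag{17}$$

A single kick at the site $i_0=N+1$, where $j_a=N-1$, gives the state feedback bound. That bound implies the other one when $d\ge N-1$.

Otherwise $j_s(i_0)\ge N-d-1>0$. Start from the run without noise and set $\Delta^\tau=\sigma\vartheta^{-j_s(i_0)}e_{i_0}$. Continue $\Delta$ backward in time, keeping it zero at the sensors and satisfying the equations, with unchanged inputs, at all other sites. This is possible because the coupling matrix is diagonally dominant and each $\varphi_i^t$ is a bijection.

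With the weights $\vartheta^{j_s}$, the norm of $\Delta^t$ is at most $\sigma\mu_1^{t-\tau}$. Holding $\Delta$ at zero at the sensors therefore takes noise at most $\epsilon\mu_+\sigma/\vartheta\le\sigma$. The initial kick $\Delta^1$ is also admissible for large $\tau$. The outputs are unchanged, so the controller does apply the same inputs up to time $\tau$. Now (17) gives $\sigma\le2\delta\vartheta^{n-d-2}$. ∎

## 7 Comparison of collocated and interlaced sensors

For collocated sensors, (16) gives asymptotically half the length available to state feedback. This establishes the halving law of [3] in that regime, with the exact rate $\kappa(0)=H(b)$.

Interlacing improves on it for all parameters with $b>1$. Since $H(\lambda_g)-g/2=\frac12[H(\lambda_g)+U(\lambda_g)]$ and $\kappa$ is strictly decreasing,

$$\tfrac12\kappa(0)<\kappa(1/2)<\kappa(0).$$

With the same number of devices, the optimal amplification falls by the factor $e^{n[\kappa(0)-\kappa(1/2)]+o(n)}$. By Theorem 1(c), no other array of pairs has a smaller exponent.

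When all modes are unstable, $H(\lambda)=\log|\lambda|+G(1/\lambda)$ is elementary. For the logistic map $f(z)=4z(1-z)$ with $\epsilon=0.1$, this formula gives $\kappa(0)\approx2.36$ and $\kappa(1/2)\approx1.95$. The corresponding rate in (2) is $\log20\approx3.00$.

As $\epsilon\to0$ with $|\mu|>1$, we have $\beta e^{H}\to|\mu|\lambda-1$ and $\beta e^G\to\lambda-|\mu|$ for $\lambda>|\mu|$. Minimizing in (4) gives

$$\kappa(0)=\log\frac{\mu^2-1}{|\mu|\epsilon}+o(1),\qquad \kappa(1/2)=\frac12\log\frac{4(\mu^2-1)}{\epsilon}+o(1).$$

The rate in (2) is thus correct to leading order only, and interlacing doubles the controllable length in this limit. Theorem 2 extends the doubling to fixed $\delta$ and any target with $\mu_->1$. For small $\epsilon$ and $\sigma\to0$ it gives

$$n_{\max}=\frac{\log(\delta/\sigma)}{(1-\theta)\log(1/\epsilon)+O(1)}.$$

At $\theta=1/2$ this matches the limit for state feedback to leading order.

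Two questions are not settled here. For fixed $\delta$ we have not determined the $O(1)$ term above, and (16) is proved only for $\delta\ll\sqrt\sigma$. Theorem 1(c) also leaves open general arrays of many unpaired sites.
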